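\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\tod{\to_{\textup{d}}}
\def\Var{\textup{Variance}}
\def\OT{\Omega_{\textup{T}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extreme first passage times of diffusion and subdiffusion: The Gumbel law is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many cellular events begin when the first of $N\gg1$ searchers reaches a target. For diffusion, and for subdiffusion governed by a fractional Fokker-Planck equation, Lawley found the leading order of every moment of these extreme first passage times (FPTs) in general geometries. Their fluctuations have been known only when sharp short-time asymptotics of a single FPT are available. We remove this requirement for every exponent $\alpha\in(0,1]$, normal diffusion included. For general drifts, diffusivities, targets, reflecting obstacles, and initial distributions, the fastest FPT is asymptotically Gumbel, all rescaled moments converge, and the variance and the gaps between arrivals obey explicit formulas that involve the geometry only through a geodesic distance. We also allow an arbitrary inverse subordinator as the time change. We determine exactly which subordinators admit a universal moment formula and, among those with a monotone L\'evy density, exactly which admit a universal Gumbel law. The key step is an entropy argument that upgrades Varadhan's logarithmic asymptotics to an exact ratio limit.
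\end{abstract}

\section{Introduction}

Molecules in crowded media often spread with a mean-squared displacement proportional to $t^{\alpha}$, where $\alpha\in(0,1)$ \cite{hofling}. A standard model of such subdiffusion is the fractional Fokker-Planck equation (FPE) \cite{metzler}, which reduces to normal diffusion at $\alpha=1$. In cell biology, a response is often triggered by the earliest few arrivals among many molecules \cite{schuss}. One is thus led to study the order statistics
\[
T_{N}:=T_{1,N}\le T_{2,N}\le\dots\le T_{N,N}
\]
of $N\gg1$ independent and identically distributed (iid) copies of a first passage time (FPT) $\tau$.

Lawley proved in \cite{uni} for $\alpha=1$, and in \cite{sub} for $\alpha<1$, that
\begin{equation}\label{old}
\E[(T_{k,N})^{m}]\sim\Big(\frac{t_{\alpha}}{(\ln N)^{2/\alpha-1}}\Big)^{m},\qquad
t_{\alpha}:=\Big(\alpha^{\alpha}(2-\alpha)^{2-\alpha}\frac{L^{2}}{4K}\Big)^{1/\alpha},
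\end{equation}
as $N\to\infty$. Here $K$ is the generalized diffusivity, $L>0$ is a geodesic distance from the initial locations to the target, and $f\sim g$ means $f/g\to1$. This formula holds in general geometries because it uses only Varadhan's logarithmic short-time asymptotics. About fluctuations, however, it says only that the standard deviation is negligible compared to the mean.

The limit laws in \cite{dist} and \cite[Theorems 9--11]{sub} rest on the much stronger hypothesis
\begin{equation}\label{prefactor}
\P(\tau\le t)\sim At^{r}e^{-C/t^{\beta}}\quad\text{as }t\to0+.
\end{equation}
This hypothesis must be checked one geometry at a time, and it can fail even for Brownian motion on a line (section~\ref{noprefactor}). For $\alpha=1$, Lawley showed that logarithmic asymptotics leave the Gumbel law as the only possible limit, and he proved convergence under conditions on two derivatives of the correction term \cite{dist}. The distributional results in the review \cite{review} and in the recent work \cite{ambiguity} on unbounded-speed searchers also assume \eqref{prefactor}.

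In this paper, we show that no such hypothesis is needed. For every $\alpha\in(0,1]$, and in both general settings in which \eqref{old} was proved in \cite{sub}, we obtain
\begin{equation}\label{new}
\frac{T_{k,N}-b_{N}}{a_{N}}\tod\ln\Gamma_{k},\qquad
a_{N}=\Big(\frac{(2-\alpha)L}{2\sqrt{K}\ln N}\Big)^{2/\alpha},
\end{equation}
jointly in $k$ and with convergence of all moments. Here $\tod$ is convergence in distribution, $\Gamma_{1}<\Gamma_{2}<\cdots$ are the points of a unit rate Poisson process, and $b_{N}$ is the $1/N$ quantile of $\tau$. In particular, $T_{N}$ is asymptotically Gumbel, and
\begin{equation}\label{newvar}
\Var[T_{k,N}]\sim a_{N}^{2}\sum_{i\ge k}\frac{1}{i^{2}},\qquad
\E[T_{k+1,N}-T_{k,N}]\sim\frac{a_{N}}{k}.
\end{equation}
The fluctuations are therefore as universal as the mean. As far as we know, this is new in general geometries even for normal diffusion.

We then determine how far this universality extends. The fractional FPE corresponds to a time change by an inverse stable subordinator, and we replace the stable subordinator by one with an arbitrary unbounded Laplace exponent $\Phi$. Formula \eqref{old} becomes
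\begin{equation}\label{newlead}
\E[(T_{k,N})^{m}]\sim t_{N}^{m},\qquad
t_{N}:=\max_{\lambda>0}\frac{L\sqrt{\Phi(\lambda)/K}-\ln N}{\lambda},
\end{equation}
provided that $\liminf_{\lambda\to\infty}\lambda\Phi'(\lambda)/\Phi(\lambda)>0$. If this condition fails, then no formula in terms of $L$, $K$, and $\Phi$ can play the role of \eqref{newlead}. The Gumbel law persists over a wider range, which we characterize under a mild regularity condition. For regularly behaved exponents, it ends at $\Phi(\lambda)\approx(\ln\lambda)^{2}$, where the limit becomes Weibull.

The main difficulty is that \eqref{new} requires the ratio $\P(\tau\le t')/\P(\tau\le t)$ up to a factor $1+o(1)$, while Varadhan's formula determines each probability only up to a factor $e^{o(\ln N)}$. We write $\tau$ as a sum containing of order $\ln N$ iid small pieces. The error $o(\ln N)$ bounds a relative entropy that is shared equally among these pieces, so each piece receives $o(1)$. This identifies the law of one piece conditioned on $\tau\le t$, and that law encodes the ratio. The sharing argument is Csisz\'ar's \cite{csiszar}, and for normal diffusion we produce the pieces by the splitting technique of Athreya, Ney, and Nummelin \cite{athreya,nummelin}.

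Section~\ref{prelim} sets out the model and assumptions. Section~\ref{short} concerns the short-time distribution of one FPT, and section~\ref{extreme} concerns extreme FPTs. Section~\ref{examples} verifies the assumptions in examples. We then discuss related work and limitations. The proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

Let $X_{1}$ be a diffusion with initial distribution $\mu$, and let $\sigma\in(0,\infty]$ be its FPT to a target $\OT$. Let $U$ be an independent subordinator, which we call the \emph{clock}, with
\[
\E[e^{-\lambda U(s)}]=e^{-s\Phi(\lambda)},\qquad
\Phi(\lambda)=d_{0}\lambda+\int_{0}^{\infty}(1-e^{-\lambda y})\,\nu(\dd y).
\]
We always assume $\Phi(\infty)=\infty$, so that $U$ is strictly increasing. The searcher is $X_{1}(S(t))$, where $S(t):=\inf\{s:U(s)>t\}$. Its FPT is almost surely
\[
\tau=U(\sigma),\qquad\text{and we write}\quad F(t):=\P(\tau\le t),
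\]
with $U(\infty):=\infty$. The \emph{stable clock} $\Phi(\lambda)=\lambda^{\alpha}$ gives the fractional FPE if $\alpha<1$ (see \cite[section 2]{sub}), and gives $\tau=\sigma$ if $\alpha=1$.

We use three assumptions on the FPT.
\begin{itemize}
\item[(A1)] $\lim_{s\to0+}s\ln\P(\sigma\le s)=-L^{2}/(4K)<0$.
\item[(A2)] $\sigma$ is the lifetime of a time-homogeneous Markov process $X_{1}$ on a standard Borel space, with measurable kernels $P_{s}(x,\cdot):=\P_{x}(X_{1}(s)\in\cdot\,,\,s<\sigma)$. There are a set $M_{0}$ and constants $c_{0}\in(0,1)$, $s_{0}>0$ such that
\begin{equation}\label{stay}
\P\big(s<\sigma\text{ and }X_{1}(u)\in M_{0}\text{ for all }u\le s\big)\ge1-e^{-c_{0}/s},\quad s\le s_{0},
\end{equation}
and for each $\delta\le s_{0}$ there is a probability kernel $\chi_{\delta}$ with
\begin{equation}\label{minor}
P_{s}(x,\cdot)\ge c_{0}\chi_{\delta}(x,\cdot),\qquad x\in M_{0},\ \delta\le s\le2\delta.
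\end{equation}
\item[(A3)] $\E[T_{N}]<\infty$ for some $N\ge1$.
\end{itemize}
Assumptions (A1) and (A3) are those behind \eqref{old}. Assumption (A2) is a local form of ellipticity, verified in section~\ref{examples}. For the stable clock we need it only when $\alpha=1$. Under (A1), we have $F(0)=0$ and $F(t)>0$ for all $t>0$.

To describe the clock, put $\ell:=L/\sqrt{K}$ and $\Psi:=\ell\sqrt{\Phi}$, and define the following functions of $\lambda>0$:
\[
p:=\frac{\lambda\Phi'}{\Phi},\quad
q:=-\frac{\lambda\Phi''}{\Phi'},\quad
\rho:=\lambda\Psi'=\frac{p\Psi}{2},\quad
\theta:=-\frac{\lambda\Psi''}{\Psi'}=q+\frac{p}{2}.
\]
For the stable clock, $p=\alpha$ and $q=1-\alpha$. In general $0<p\le1$, and $pq\le2$ because $y^{2}e^{-y}\le2(1-e^{-y})$. If $\nu$ has a nonincreasing density $f$, then $q\le2$, because
\[
\int_{0}^{\infty}(\lambda y-2)ye^{-\lambda y}f(y)\,\dd y\le f(2/\lambda)\int_{0}^{\infty}(\lambda y-2)ye^{-\lambda y}\,\dd y=0.
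\]
We consider two conditions, with all limits taken as $\lambda\to\infty$:
\begin{itemize}
\item[(P)] $\liminf p>0$.
\item[(R)] $\rho\to\infty$ and $0<\liminf\theta\le\limsup\theta<\infty$.
\end{itemize}
Since $pq\le2$, (P) implies (R). Neither condition involves $L$ or $K$, and neither requires regular variation.

The function $\Psi'$ decreases strictly from $\infty$ to $0$, and we denote its inverse by $\Lambda$. The function $H:=\Psi-\rho$ increases strictly from $0$ to $\infty$ and satisfies $\Psi/2\le H\le\Psi$. Define $\lambda_{N}$ by $H(\lambda_{N})=\ln N$. The maximum in \eqref{newlead} is attained at $\lambda_{N}$, and $t_{N}=\Psi'(\lambda_{N})$. For the stable clock, with $\beta:=\alpha/(2-\alpha)$ and $C:=t_{\alpha}^{\beta}$,
\begin{equation}\label{stable}
\Lambda(t)=\frac{\beta C}{t^{1+\beta}},\quad
H(\Lambda(t))=\frac{C}{t^{\beta}},\quad
t_{N}=\frac{t_{\alpha}}{(\ln N)^{1/\beta}},\quad
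\frac{1}{\lambda_{N}}=\Big(\frac{(2-\alpha)\ell}{2\ln N}\Big)^{2/\alpha}.
\end{equation}

\section{Short-time distributions}\label{short}

We first extend the logarithmic asymptotics of \cite{sub} to general clocks.

\begin{proposition}\label{log}
Assume \textup{(A1)} and \textup{(R)}. Then $\ln F(t)\sim-H(\Lambda(t))$ as $t\to0+$.
\end{proposition}

Formal differentiation suggests that $\ln F$ has slope $\Lambda(t)$. The next theorem, which is our main tool, shows that this is correct on the microscopic scale $1/\Lambda(t)$.

\begin{theorem}\label{ratio}
Assume \textup{(A1)} and \textup{(R)}. Assume also that either $\liminf_{\lambda\to\infty}q(\lambda)>0$ or \textup{(A2)} holds. Then for every $x\in\R$,
\begin{equation}\label{ratioeq}
\lim_{t\to0+}\frac{F(t+x/\Lambda(t))}{F(t)}=e^{x}.
\end{equation}
\end{theorem}

For the stable clock with $\alpha<1$, the theorem applies to \emph{any} random variable $\sigma$ satisfying (A1).

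\begin{remark}\label{lattice}
At $\alpha=1$, (A1) alone is not enough. Let $\sigma=1/\lceil\mathcal{E}\rceil$, where $\mathcal{E}$ is exponential with rate $\ell^{2}/4$. Then (A1) holds, but $F$ jumps by the factor $e^{\ell^{2}/4}$ at $1/n$ for each $n\ge1$. Hence \eqref{ratioeq} fails for every choice of $\Lambda$, and there is no Gumbel limit.
\end{remark}

\section{Extreme first passage times}\label{extreme}

Throughout this section, $k$ is fixed, $N\to\infty$, and
\begin{equation}\label{ab}
b_{N}:=\inf\{t:F(t)\ge1/N\},\qquad a_{N}:=1/\Lambda(b_{N}).
\end{equation}

\subsection{Leading order moments}

\begin{theorem}\label{lead}
Assume \textup{(A1)} and \textup{(P)}. Then $T_{k,N}/t_{N}\to1$ in probability, $b_{N}\sim t_{N}$, and $a_{N}\sim1/\lambda_{N}$. If \textup{(A3)} also holds, then $\E[(T_{k,N})^{m}]\sim t_{N}^{m}$ for every $m>0$.
\end{theorem}

By \eqref{stable}, the stable clock recovers \eqref{old}, and the scales in \eqref{new} and \eqref{ab} are asymptotically equal.

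\subsection{Full distribution}

We say that $T_{N}$ has a \emph{Gumbel limit} if some affine rescaling of $T_{N}$ converges in distribution to the law with survival function $\exp(-e^{x})$, which is the law of $\ln\Gamma_{1}$. A \emph{Weibull limit of shape $r$} is defined likewise, with survival function $\exp(-x^{r})$ for $x\ge0$.

\begin{theorem}\label{gumbel}
Under the assumptions of Theorem~\ref{ratio},
\[
\Big(\frac{T_{1,N}-b_{N}}{a_{N}},\dots,\frac{T_{k,N}-b_{N}}{a_{N}}\Big)\tod(\ln\Gamma_{1},\dots,\ln\Gamma_{k}).
\]
\end{theorem}

Other limits arise when $\Phi$ grows very slowly.

\begin{theorem}\label{types}
Assume \textup{(A1)}, and let the clock be arbitrary. Then $T_{N}$ has a Weibull limit of shape $r\in(0,\infty)$ if and only if $\rho(\lambda)\to r$ as $\lambda\to\infty$. If $T_{N}$ has a Gumbel limit, then $\rho(\lambda)\to\infty$. If $\rho$ has no limit in $(0,\infty]$, then no affine rescaling of $T_{N}$ has a nondegenerate limit.
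\end{theorem}

\subsection{Higher order moments}

\begin{theorem}\label{moments}
Under the assumptions of Theorem~\ref{ratio} and \textup{(A3)}, all joint moments converge in Theorem~\ref{gumbel}. In particular, \eqref{newvar} holds, and with $\gamma$ denoting Euler's constant,
\[
\E[T_{k,N}]=b_{N}+\Big(\sum_{i<k}\frac1i-\gamma\Big)a_{N}+o(a_{N}).
\]
\end{theorem}

One may therefore center at $\E[T_{N}]+\gamma a_{N}$ instead of $b_{N}$.

\subsection{Sharpness of the conditions on the clock}

Universality can be tested on the simplest example. Let $X_{1}$ be Brownian motion on $\R$ with diffusivity $K$, and let $\OT=(-\infty,0]$. Every compactly supported $\mu$ on $(0,\infty)$ satisfies (A1), with distance $\min\operatorname{supp}\mu$, by the explicit formula for Brownian FPTs. It satisfies (A2) by Proposition~\ref{gauss} below.

\begin{theorem}\label{sharp}
Consider this example with an arbitrary clock.
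\begin{itemize}
\item[\textup{(a)}] Suppose there is one sequence $t_{N}'$ such that $T_{N}/t_{N}'\to1$ in probability for every $\mu$ with $L\in\operatorname{supp}\mu\subset[L,2L]$. Then \textup{(P)} holds.
\item[\textup{(b)}] Suppose $T_{N}$ has a Gumbel limit for every $\mu$ supported in $[L,2L]$. Then $\rho\to\infty$ and $\liminf\theta>0$.
\end{itemize}
\end{theorem}

A formula $\E[(T_{N})^{m}]\sim(t_{N}')^{m}$ for $m=1,2$ implies $T_{N}/t_{N}'\to1$ in probability. Hence (P) is the exact range of a universal moment formula. Theorems~\ref{gumbel} and \ref{sharp}(b) give the corresponding statement for the limit law.

\begin{corollary}\label{iff}
Suppose $\limsup_{\lambda\to\infty}q(\lambda)<\infty$, as is the case if $\nu$ has a nonincreasing density. Then $T_{N}$ has a Gumbel limit for every $\sigma$ satisfying \textup{(A1)} and \textup{(A2)} if and only if the clock satisfies \textup{(R)}.
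\end{corollary}

\section{Examples}\label{examples}

Let $M$ be either $\R^{d}$ or a compact connected $d$-dimensional Riemannian manifold with smooth (possibly empty) boundary. Write $D(x,y)$ for its distance. As in \cite{sub}, the target $\OT$ is the closure of its interior, and $\mu$ has compact support $\Omega_{0}$ disjoint from $\OT$.

\begin{proposition}\label{gauss}
Suppose $X_{1}$ is a continuous strong Markov process on $M$ whose transition density satisfies, for some $c_{1},c_{2}>0$ and all $s\le1$,
\begin{equation}\label{aronson}
c_{1}s^{-d/2}e^{-c_{2}D(x,y)^{2}/s}\le p_{1}(y,s\,|\,x)\le c_{2}s^{-d/2}e^{-c_{1}D(x,y)^{2}/s}.
\end{equation}
Then the FPT to $\OT$ satisfies \textup{(A2)}.
\end{proposition}

\subsection{Space-dependent drift and diffusivity}\label{rd}

Let $M=\R^{d}$, let $\R^{d}\setminus\OT$ be bounded, and let
\[
\dd X_{1}=b(X_{1})\,\dd s+\sqrt{2K}\,\Sigma(X_{1})\,\dd W.
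\]
Here $b$ and $a:=\Sigma\Sigma^{\top}$ are bounded and Lipschitz, and $a$ is uniformly elliptic. It is proved in \cite{uni} that (A1) holds, with $L$ the distance from $\Omega_{0}$ to $\OT$ in the metric $a^{-1}$. The generator equals $K\nabla\cdot(a\nabla)$ plus a bounded first order term, so Aronson's estimates \cite{aronson} give \eqref{aronson}.

\subsection{Manifolds with reflecting obstacles}\label{manifold}

Let $M$ be compact, and let $X_{1}$ reflect from its boundary. Suppose that the generator has divergence form $K\nabla\cdot(a\nabla)$, with $a$ symmetric, continuous, and uniformly elliptic. Again (A1) is proved in \cite{uni}, with $L$ the length, in the metric $a^{-1}$, of a shortest path in $M$ from $\Omega_{0}$ to $\OT$. The bounds \eqref{aronson} are the Gaussian estimates for the Neumann heat kernel \cite{sturm,gyrya}.

In both settings $\P(\sigma>s)$ decays exponentially, so (A3) holds for stable clocks \cite[Theorem 8]{sub}. Theorems~\ref{lead}, \ref{gumbel}, and \ref{moments} now give the result announced in the Introduction.

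\begin{corollary}\label{main}
In the settings of sections~\ref{rd} and \ref{manifold}, with the stable clock and any $\alpha\in(0,1]$, \eqref{new} holds jointly in $k$ and with all moments, and \eqref{newvar} holds. In particular,
\[
\frac{\sqrt{\Var[T_{N}]}}{\E[T_{N}]}\sim\frac{\pi}{\sqrt6}\,\frac{2-\alpha}{\alpha\ln N}.
\]
\end{corollary}

The last expression depends only on $\alpha$ and $N$.

\subsection{An example with no power law prefactor}\label{noprefactor}

Take the Brownian example of Theorem~\ref{sharp} with a stable clock. Start at $L(1+R)$, where $\P(R\le r)=e^{1-1/r}$ for $r\in(0,1]$. For large $\lambda$, splitting at $R=\Psi^{-1/2}$ gives
\[
\E[e^{-\lambda\tau}]=e^{-\Psi}\,\E[e^{-R\Psi}]\le4e^{-\Psi-\sqrt{\Psi}}.
\]
Markov's inequality at $\lambda=\Lambda(t)$ yields $F(t)\le4\exp(-C/t^{\beta}-\sqrt{C/t^{\beta}})$, whereas $\ln F(t)\sim-C/t^{\beta}$. Thus \eqref{prefactor} fails for all $A$ and $r$. Nevertheless, \eqref{new} and \eqref{newvar} hold.

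\subsection{Other clocks}

If $\Phi(\lambda)\sim\lambda^{\alpha}$ as $\lambda\to\infty$, then the monotone density theorem \cite{bgt} gives $p\to\alpha$ and $q\to1-\alpha$. Hence $t_{N}$ and $\lambda_{N}$ have the asymptotics in \eqref{stable}. This covers tempered subdiffusion and finite mixtures of fractional orders.

For the distributed-order clock $\Phi(\lambda)=\int_{\alpha_{0}}^{\alpha}\lambda^{u}\,\dd u$ with $0<\alpha_{0}<\alpha\le1$, we have $\Phi\sim\lambda^{\alpha}/\ln\lambda$ and $p\to\alpha$. Solving $H(\lambda_{N})=\ln N$ gives
\[
t_{N}\sim\frac{t_{\alpha}}{(\ln N)^{2/\alpha-1}}\Big(\frac{\alpha}{2\ln\ln N}\Big)^{1/\alpha}.
\]

Finally, let $d_{0}=0$ and $\nu(\dd y)=hy^{-1}(\ln(1/y))^{h-1}\,\dd y$ on $(0,1/2)$, where $h>0$. Then
\[
\Phi\sim(\ln\lambda)^{h},\qquad p\to0,\qquad q\to1,\qquad\rho\sim\frac{h\ell}{2}(\ln\lambda)^{h/2-1}.
\]
For every $\sigma$ satisfying (A1), $T_{N}$ has a Gumbel limit if $h>2$, a Weibull limit of shape $L/\sqrt{K}$ if $h=2$, and no nondegenerate limit if $h<2$.

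\section{Discussion}

The variance and the gaps of extreme FPTs, like their mean, depend to leading order on the geometry only through $L$. Drift, dimension, and target shape affect the limit theorem only through the centering $b_{N}$. When \eqref{prefactor} holds, the results of \cite{dist,sub} expand $b_{N}$ up to an error $o(a_{N})$. Those expansions involve $A$ and $r$, so no universal formula for $b_{N}$ has this accuracy.

For Brownian motion started at a point of the half-line, $\tau$ is a subordinator with exponent $\Psi$ evaluated at time one. Its lower tail then belongs to the theory of Jain and Pruitt \cite{jain}, from which the function $H$ is familiar. In a general geometry, $\tau$ need not be infinitely divisible, and only the logarithm of its Laplace transform is known asymptotically. Theorem~\ref{ratio} is closer in spirit to ratio limit theorems derived from exponential estimates, such as Kesten's for self-avoiding walks \cite{kesten}.

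Our results have three limitations. They give no rate of convergence. Corollary~\ref{iff} does not settle the Gumbel question for clocks with $\rho\to\infty$, $\liminf\theta>0$, and $\limsup q=\infty$; such clocks violate (P) and have no nonincreasing L\'evy density. Finally, like \eqref{old}, the results concern searchers of unbounded speed. The effect of a speed limit at very large $N$ is studied in \cite{grebenkov,ambiguity}.

\section{Appendix}

When no confusion can arise, we omit the argument $\lambda$ from $\Phi,\Psi,\rho,p,q$. Put $\psi(\lambda):=-\ln\E[e^{-\lambda\tau}]$, and let $\P_{\lambda}$ be the tilted probability with density $e^{\psi(\lambda)-\lambda\tau}$. Under (R), there are constants $0<\theta_{-}\le\theta_{+}$ such that $\theta_{-}\le\theta\le\theta_{+}$ for large $\lambda$. Integrating gives
\begin{equation}\label{scale}
z^{-\theta_{+}}\le\Psi'(z\lambda)/\Psi'(\lambda)\le z^{-\theta_{-}}\qquad\text{for $z\ge1$ and large }\lambda.
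\end{equation}
In particular, $\Lambda(t')\sim\Lambda(t)$ whenever $t'\sim t\to0$.

\subsection{Logarithmic estimates}

\begin{lemma}\label{laplace}
Under \textup{(A1)}, $\psi\sim\Psi$ and $\psi'\sim\Psi'$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $g(v):=-\ln\E[e^{-v\sigma}]$, so that $\psi=g\circ\Phi$. The bound $\E[e^{-v\sigma}]\ge e^{-vs}\P(\sigma\le s)$ at $s=\ell/(2\sqrt v)$ gives $g(v)\le(\ell+o(1))\sqrt v$. For $0<\ell'<\ell$, choose $s_{1}$ so that $\P(\sigma\le s)\le e^{-\ell'^{2}/(4s)}$ for $s\le s_{1}$. Then
\[
\E[e^{-v\sigma}]=v\int_{0}^{\infty}e^{-vs}\P(\sigma\le s)\,\dd s\le vs_{1}e^{-\ell'\sqrt v}+e^{-vs_{1}}.
\]
Thus $g(v)\sim\ell\sqrt v$. Since $g$ is concave, $g'(v)$ lies between its difference quotients on $[(1-\eps)v,v]$ and $[v,(1+\eps)v]$. Letting $v\to\infty$ and then $\eps\to0$ gives $g'(v)\sim\ell/(2\sqrt v)$. The chain rule finishes the proof.
\end{proof}

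\begin{lemma}\label{chernoff}
Assume \textup{(A1)} and \textup{(R)}. If $\lambda\to\infty$ and $t\sim\Psi'(\lambda)$, then
\[
\ln F(t)=\lambda t-\psi(\lambda)+o(\rho).
\]
\end{lemma}

\begin{proof}
Markov's inequality gives $\ln F(t)\le\lambda t-\psi(\lambda)$. For the lower bound, Lemma~\ref{laplace} and \eqref{scale} show that for fixed $|u|\le1/2$,
\[
\ln\E_{\lambda}[e^{-u\lambda\tau}]=-\int_{\lambda}^{(1+u)\lambda}\psi'=-\big(u+O(u^{2})+o(1)\big)\rho,
\]
where the implied constant depends only on $\theta_{+}$. Since $\rho\to\infty$, Markov's inequality with small $u$ of either sign gives $\P_{\lambda}(|\tau/\Psi'(\lambda)-1|>\eps)\to0$ for every $\eps>0$.

Fix $z>1$ and apply this fact at $z\lambda$. By \eqref{scale}, the event $\{z^{-\theta_{+}-1}t\le\tau\le t\}$ eventually has $\P_{z\lambda}$-probability at least $1/2$. Therefore
\[
\ln F(t)\ge z^{-\theta_{+}}\lambda t-\psi(z\lambda)-\ln2.
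\]
Concavity gives $\psi(z\lambda)\le\psi(\lambda)+(z-1+o(1))\rho$, and $\lambda t\sim\rho$. Hence
\[
\ln F(t)\ge\lambda t-\psi(\lambda)-\big(z-z^{-\theta_{+}}+o(1)\big)\rho.
\]
Let $z\downarrow1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{log}]
At $\lambda=\Lambda(t)$, the two lemmas give $\ln F(t)=\rho-\Psi+o(\Psi)$. Now use $H\ge\Psi/2$.
\end{proof}

\subsection{Proof of the ratio limit}

The first lemma is a version of the argument in \cite{csiszar}.

\begin{lemma}\label{entropy}
Let $\widetilde\tau=A+\xi_{1}+\dots+\xi_{n}$, where the $\xi_{i}\in[0,\infty)$ are iid and independent of $A\in[0,\infty]$. Let $\widetilde F$ and $F_{-}$ be the distribution functions of $\widetilde\tau$ and $\widetilde\tau-\xi_{1}$. Fix $\lambda>0$ and $t$ with $\widetilde F(t)>0$, and put
\[
\pi(\cdot):=\frac{\E[e^{-\lambda\xi_{1}};\,\lambda\xi_{1}\in\cdot\,]}{\E[e^{-\lambda\xi_{1}}]},\qquad
\Delta:=\lambda t+\ln\E[e^{-\lambda\widetilde\tau}]-\ln\widetilde F(t).
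\]
Then
\[
\int\Big|\,\E[e^{-\lambda\xi_{1}}]\,e^{y}\,\frac{F_{-}(t-y/\lambda)}{\widetilde F(t)}-1\Big|\,\pi(\dd y)\le\sqrt{2\Delta/n}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb{Q}:=\P(\,\cdot\,|\,\widetilde\tau\le t)$, and let $\widetilde\P$ be the probability with density proportional to $e^{-\lambda\widetilde\tau}$. Then $\dd\mathbb{Q}/\dd\widetilde\P\le e^{\Delta}$, so the relative entropy of $\mathbb{Q}$ with respect to $\widetilde\P$ is at most $\Delta$.

Under $\widetilde\P$, the $\lambda\xi_{i}$ are iid with law $\pi$. Under $\mathbb{Q}$, they have a common law $\pi'$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Thus $\pi'$ has relative entropy at most $\Delta/n$ with respect to $\pi$. The integrand above is $|\dd\pi'/\dd\pi-1|$, so Pinsker's inequality gives the claim.
\end{proof}

For the rest of this subsection, we work under the assumptions of Theorem~\ref{ratio} along a sequence $\lambda=\lambda^{(j)}\to\infty$. After passing to a subsequence, one of the following holds.
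\begin{itemize}
\item[I.] There is $c>0$ such that $\liminf_{j}\inf_{1\le z\le z_{0}}q(z\lambda)\ge c$ for every $z_{0}>1$.
\item[II.] (A2) holds, and $p(\lambda)\to p_{*}>0$.
\end{itemize}
Indeed, case I holds if $\liminf q>0$. Otherwise (A2) holds, and we may assume that $p(\lambda)$ converges. If the limit is zero, then $p(z\lambda)\le zp(\lambda)\to0$ for $z\ge1$, and $q=\theta-p/2$ gives case I. Fix one of the two cases. Let $\zeta=1$ in case I, and let $\zeta$ be uniform on $[1,2]$ in case II.

\begin{lemma}\label{split}
There is a constant $\kappa>0$ with the following property. Put $n:=\lceil\rho\rceil$ and $\delta:=\kappa/(\lambda\Phi')$, and let $\omega$ be the law of $\delta\zeta$. For large $j$, the law of $\sigma$ on $[0,\infty)$ can be written as $\omega^{*n}*\eta+\eta'$, where $\eta,\eta'$ are nonnegative measures and $\eta'$ has mass at most $e^{-2\Psi}$.
\end{lemma}

\begin{proof}
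In case I, let $\eta$ be the law of $\sigma-n\delta$ on $\{n\delta\le\sigma<\infty\}$. Since $n\delta\sim\kappa\Psi'/\Phi'=\kappa\ell^{2}/(2\Psi)$, (A1) bounds the remaining mass by $\exp(-(1+o(1))\Psi/(2\kappa))$. Take $\kappa=1/5$.

In case II, let $J:=\lceil8\Psi/c_{0}\rceil$. Observe $X_{1}$ at time zero and after each of $J$ successive waiting times, which are iid with law $\omega$ and independent of $X_{1}$. Let $G$ be the event that all $J+1$ observations occur before $\sigma$ and that the first $J$ observed positions lie in $M_{0}$. Since $\delta=\kappa\ell^{2}/(p\Psi^{2})$, we have $2J\delta\sim16\kappa\ell^{2}/(c_{0}p_{*}\Psi)$. By \eqref{stay}, a sufficiently small $\kappa$ ensures
\[
\P(G^{c})\le e^{-c_{0}/(2J\delta)}\le e^{-3\Psi}.
\]

Define kernels that record the elapsed time and the new position:
\begin{align*}
\K(x;\dd s,\dd y)&:=1_{M_{0}}(x)\,\omega(\dd s)\,P_{s}(x,\dd y),\\
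\K_{1}(x;\dd s,\dd y)&:=c_{0}1_{M_{0}}(x)\,\omega(\dd s)\,\chi_{\delta}(x,\dd y).
\end{align*}
By \eqref{minor}, $\K_{0}:=\K-\K_{1}$ is nonnegative. The masses of $\K_{1}(x;\cdot)$ and $\K_{0}(x;\cdot)$ are at most $c_{0}$ and $1-c_{0}$. We multiply kernels by composing in space and convolving in time. With $\mathcal{R}(y;\dd s):=\P_{y}(\sigma\in\dd s)$, the Markov property gives
\[
\P(\sigma\in\cdot\,,\,G)=\mu\K^{J}\mathcal{R}=\sum_{e\in\{0,1\}^{J}}\mu\K_{e_{1}}\cdots\K_{e_{J}}\mathcal{R}.
\]

The time factor $\omega$ of $\K_{1}$ depends on neither $x$ nor $y$, and convolution is commutative. Hence each term with $\sum_{i}e_{i}\ge n$ is $\omega^{*n}$ convolved with a nonnegative measure. These terms define $\eta$. Since $n\le\Psi$ for large $j$, the other terms have total mass at most
\[
\P(\textup{Binomial}(J,c_{0})<n)\le e^{n}(1-c_{0}+c_{0}/e)^{J}\le e^{n-c_{0}J/2}\le e^{-3\Psi}.
\]
Together with the contribution of $G^{c}$, they form $\eta'$.
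\end{proof}

\begin{lemma}\label{support}
Let $\xi_{1}:=U(\delta\zeta)$, with $\zeta$ independent of $U$, and define $\pi$ as in Lemma~\ref{entropy}. Along a further subsequence, $\pi$ converges weakly to a probability measure whose support contains a nonempty open interval.
\end{lemma}

\begin{proof}
For $u\ge0$,
\[
\int e^{-uy}\,\pi(\dd y)=\E[e^{-\kappa\zeta_{j}\phi_{j}(u)}],\qquad
\phi_{j}(u):=\frac{\Phi((1+u)\lambda)-\Phi(\lambda)}{\lambda\Phi'(\lambda)}.
\]
Here $\zeta_{j}=1$ in case I, and $\zeta_{j}$ has density proportional to $e^{-\kappa s/p}$ on $[1,2]$ in case II. Thus $\zeta_{j}\tod\zeta_{*}$, where $\zeta_{*}$ has a positive density on $[1,2]$ in case II.

The function $\phi_{j}'(u)=\Phi'((1+u)\lambda)/\Phi'(\lambda)$ is the Laplace transform of a probability measure $w_{j}$ on $[0,\infty)$ with mean $q(\lambda)\le\theta_{+}$. By tightness, we may assume that $w_{j}$ converges weakly to a probability measure $w$. Then $\phi_{j}\to\phi$, the Laplace exponent of a subordinator $Y$ with drift $d_{*}:=w(\{0\})$ and L\'evy measure $y^{-1}w(\dd y)$ on $(0,\infty)$. So $\pi$ converges to the law of $Y(\kappa\zeta_{*})$, with $\zeta_{*}$ independent of $Y$.

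Since $q\le\theta_{+}$, we have $\phi'(u)\ge(1+u)^{-\theta_{+}}$. Hence $w$ charges every neighborhood of zero. If $d_{*}=0$, then $Y$ has no drift and has arbitrarily small jumps, so $Y(s)$ has support $[0,\infty)$ for each $s>0$ \cite[section 24]{sato}.

In case I, $\phi'(u)\le(1+u)^{-c}\to0$ as $u\to\infty$, which forces $d_{*}=0$. Thus $d_{*}>0$ can occur only in case II. Then $d_{*}s$ belongs to the support of $Y(s)$ for every $s>0$ \cite[section 24]{sato}, and the support of $Y(\kappa\zeta_{*})$ contains $[\kappa d_{*},2\kappa d_{*}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
It suffices to show that every sequence $t\to0$ has a subsequence along which \eqref{ratioeq} holds for all $x$. Put $\lambda=\Lambda(t)$, and choose a subsequence as in the preceding lemmas. Let $I$ be the interval in Lemma~\ref{support}.

Let $\sigma'$ be independent of $U$, with law $\eta$ on $[0,\infty)$ and its remaining mass at $\infty$. Let $A:=U(\sigma')$, and let $\xi_{1},\dots,\xi_{n}$ be copies of $U(\delta\zeta)$, independent of each other and of $A$. Since $U$ has stationary independent increments, Lemma~\ref{split} shows that $\widetilde\tau:=A+\xi_{1}+\dots+\xi_{n}$ satisfies
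\[
\widetilde F\le F\le\widetilde F+e^{-2\Psi},\qquad\E[e^{-\lambda\widetilde\tau}]\le e^{-\psi(\lambda)}.
\]

Fix $x\in\R$ and put $t^{x}:=t+x/\lambda$. Since $\lambda t=\rho\to\infty$, we have $t^{x}\sim\Psi'(\lambda)$. Lemmas~\ref{laplace} and \ref{chernoff} give $F(t^{x})\ge e^{-(1+o(1))\Psi}$, and so $\widetilde F(t^{x})\sim F(t^{x})$. Using Lemma~\ref{chernoff} again, the quantity $\Delta$ of Lemma~\ref{entropy} at time $t^{x}$ is $o(\rho)=o(n)$. Therefore
\begin{equation}\label{L1}
\int|e^{y}g_{x}(y)-1|\,\pi(\dd y)\to0,\qquad
g_{x}(y):=\E[e^{-\lambda\xi_{1}}]\,\frac{F_{-}(t+(x-y)/\lambda)}{\widetilde F(t^{x})}.
\end{equation}

We claim that $g_{x}(y)\to e^{-y}$ for every $y\in I$. The function $g_{x}$ is nonincreasing. If $e^{y}g_{x}(y)\ge1+\eps$ along a subsequence, then the integrand in \eqref{L1} exceeds $\eps/2$ on a fixed open interval immediately to the left of $y$. By Lemma~\ref{support}, the $\pi$-mass of this interval stays bounded away from zero, which contradicts \eqref{L1}. An interval to the right of $y$ excludes $e^{y}g_{x}(y)\le1-\eps$ in the same way.

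If $|x'-x|$ is less than the length of $I$, choose $y,y'\in I$ with $x-y=x'-y'$. The factors $F_{-}$ cancel, and
\[
\frac{F(t^{x'})}{F(t^{x})}\sim\frac{\widetilde F(t^{x'})}{\widetilde F(t^{x})}=\frac{g_{x}(y)}{g_{x'}(y')}\to e^{x'-x}.
\]
Finitely many such steps lead from $0$ to any given $x$.
\end{proof}

\subsection{Proofs for extreme FPTs}

We use two elementary bounds. First,
\begin{equation}\label{tail}
\P(T_{k,N}>t)=\P(\textup{Binomial}(N,F(t))<k)\le e^{k-NF(t)/2}.
\end{equation}
Second, (A3) implies that for all $k\ge1$ and $m>0$,
\begin{equation}\label{bounded}
\limsup_{N\to\infty}\E[(T_{k,N})^{m}]<\infty.
\end{equation}
Indeed, $\E[T_{N_{0}}]<\infty$ gives $\P(\tau>t)=O(t^{-1/N_{0}})$. Since $\P(T_{k,N}>t)\le\binom{N}{k-1}\P(\tau>t)^{N-k+1}$, the moment is finite for large $N$, and it is nonincreasing in $N$.

\begin{proof}[Proof of Theorem~\ref{lead}]
By (P), there is $c>0$ such that $\lambda H'/H=\theta\rho/H\ge p^{2}/4\ge c$ for large $\lambda$. Fix $z>1$. For large $N$, we have $H(z\lambda_{N})\ge z^{c}\ln N$ and $H(\lambda_{N}/z)\le z^{-c}\ln N$. Proposition~\ref{log} and \eqref{scale} then give $c'>0$ such that, for large $N$,
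\[
NF(z^{-\theta_{+}}t_{N})\le N^{-c'},\qquad NF(z^{\theta_{+}}t_{N})\ge N^{c'}.
\]
Since $z$ is arbitrary, $b_{N}\sim t_{N}$, and thus $\Lambda(b_{N})\sim\lambda_{N}$. A union bound and \eqref{tail} show that $T_{k,N}/t_{N}\to1$ in probability.

Since $H$ grows at least like $\lambda^{c}$, we have $1/t_{N}\le\lambda_{N}=O((\ln N)^{1/c})$. By Cauchy-Schwarz, \eqref{tail}, and \eqref{bounded}, the event $\{T_{k,N}>z^{\theta_{+}}t_{N}\}$ contributes $o(t_{N}^{m})$ to the $m$th moment. Bounded convergence handles its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gumbel}]
Let $Q(v):=\inf\{t:F(t)\ge v\}$ and $a(v):=1/\Lambda(Q(v))$, so that $b_{N}=Q(1/N)$ and $a_{N}=a(1/N)$. As $v\to0$, we have $Q(v)\to0$. For each $\eps>0$, Theorem~\ref{ratio} gives
\[
F(Q(v))\ge v>F(Q(v)-\eps a(v))\sim e^{-\eps}F(Q(v)).
\]
Hence $F(Q(v))\sim v$ and $F(Q(v)+xa(v))\sim ve^{x}$. Inverting these monotone functions,
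\begin{equation}\label{quantile}
\frac{Q(ve^{x})-Q(v)}{a(v)}\to x\quad\text{locally uniformly in }x.
\end{equation}
Realize $T_{i,N}=Q(W_{i,N})$, where the $W_{i,N}$ are the order statistics of $N$ uniform variables on $(0,1)$. Since $(NW_{1,N},\dots,NW_{k,N})\tod(\Gamma_{1},\dots,\Gamma_{k})$, the theorem follows from \eqref{quantile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
Moment convergence for the minimum goes back to Pickands \cite{pickands}. We give a direct proof for all $k$. It suffices to bound $\E|(T_{k,N}-b_{N})/a_{N}|^{m}$ uniformly in large $N$, for every $k,m\ge1$.

We have $a(v)/Q(v)=1/\rho(\Lambda(Q(v)))\to0$. By \eqref{quantile} and \eqref{scale}, it follows that $Q(ve^{x})\sim Q(v)$ and $a(ve^{x})\sim a(v)$, locally uniformly in $x$. Put $\eps:=1/(4m)$. There is $v_{0}>0$ such that for $v\le v_{0}$ and $|x|\le1$,
\[
|Q(ve^{x})-Q(v)|\le2a(v),\qquad a(ve^{x})\le e^{\eps}a(v).
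\]
Iterating gives $1/a_{N}=O(N^{\eps})$ and, whenever $v\le v_{0}$ and $ve^{x}\le v_{0}$,
\begin{equation}\label{potter}
|Q(ve^{x})-Q(v)|\le2(1+|x|)e^{\eps|x|}a(v).
\end{equation}

Apply \eqref{potter} with $v=1/N$ and $x=\ln(NW_{k,N})$. Since $\E[NW_{k,N}]\le k$ and $\P(NW_{k,N}\le u)\le u$, we have $\E[e^{|x|/2}]\le\sqrt k+2$. This bounds the contribution of $\{W_{k,N}\le v_{0}\}$. The complementary event has probability at most $e^{k-Nv_{0}/2}$. Its contribution vanishes by Cauchy-Schwarz and \eqref{bounded}.

The stated formulas follow from $\E[\ln\Gamma_{k}]=\sum_{i<k}1/i-\gamma$ and $\Var[\ln\Gamma_{k}]=\sum_{i\ge k}i^{-2}$.
\end{proof}

\subsection{Proofs of sharpness}

We recall the classical domains of attraction for minima \cite[Chapter 1]{resnick}. Let $G$ be a distribution function with left endpoint zero. Any nondegenerate limit is Weibull or Gumbel. The limit is Weibull of shape $r$ if and only if $G$ is regularly varying at zero with index $r$. It is Gumbel if and only if there is a positive function $\Lambda_{G}$ with
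\begin{equation}\label{domain}
G(t+y/\Lambda_{G}(t))/G(t)\to e^{y}\quad\text{as }t\to0+,\text{ for all }y\in\R.
\end{equation}
In that case $t\Lambda_{G}(t)\to\infty$, and $\Lambda_{G}$ can be chosen continuous and such that
\begin{equation}\label{mises}
\ln\frac{G(t'')}{G(t')}=\int_{t'}^{t''}\Lambda_{G}(t)\,\dd t+o(1)\quad\text{as }t',t''\to0+.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{types}]
By Karamata's Tauberian theorem \cite[section 1.7]{bgt}, $F$ is regularly varying at zero with index $r$ if and only if $\psi(z\lambda)-\psi(\lambda)\to r\ln z$ for all $z>0$. Since $\psi'$ is monotone, this is equivalent to $\lambda\psi'\to r$. By Lemma~\ref{laplace}, it is equivalent to $\rho\to r$.

If the limit is Gumbel, then \eqref{domain} gives $F(t/2)/F(t)\to0$. Given $\eps>0$, choose $t_{*}$ so that this ratio is at most $\eps$ for $t\le t_{*}$. Then
\[
e^{-\psi(2\lambda)}=\int_{0}^{\infty}e^{-y}F\Big(\frac{y}{2\lambda}\Big)\dd y\le\eps e^{-\psi(\lambda)}+e^{-\lambda t_{*}}.
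\]
The last term is $o(e^{-\psi(\lambda)})$ because $\psi=O(\sqrt\lambda)$. Hence $\lambda\psi'(\lambda)\ge\psi(2\lambda)-\psi(\lambda)\to\infty$, and so $\rho\to\infty$. The final assertion follows from the first two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $F_{x}$ be the distribution function of $\tau$ when the searcher starts at $xL$. Its Laplace transform is exactly $e^{-x\Psi}$, so its tilted mean is $x\Psi'(\lambda)$. Markov's inequality, applied before and after tilting, gives
\begin{equation}\label{two}
F_{x}(t)\le e^{\lambda t-x\Psi(\lambda)},\qquad
F_{x}\big((x+\eps)\Psi'(\lambda)\big)\ge\frac{\eps}{x+\eps}\,e^{-x\Psi(\lambda)}.
\end{equation}

(a) Suppose (P) fails. Choose $\lambda^{(j)}\to\infty$ along which $p_{j}:=p(\lambda^{(j)})\to0$. Put
\[
\Psi_{j}:=\Psi(\lambda^{(j)}),\quad u_{j}:=2\Psi'(\lambda^{(j)}),\quad N_{j}:=\lceil e^{\Psi_{j}}\rceil,\quad r_{j}:=2p_{j}+\Psi_{j}^{-1/2}.
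\]
Passing to a subsequence, assume that $r_{j}\le1$ is decreasing and $\Psi_{j+1}\ge\Psi_{j}+1$. For searchers started at $L$, \eqref{two} gives $N_{j}F_{1}(u_{j})\ge1/2$. Thus $\P(T_{N_{j}}\le u_{j})\ge1-e^{-1/2}$.

Now let $\mu$ give the points $L(1+r_{i})$ masses proportional to $e^{-\Psi_{i}}$. Its support contains $L$, and the atoms with $i>j$ have total mass $O(e^{-\Psi_{j}})$. Since $2\lambda^{(j)}u_{j}=2p_{j}\Psi_{j}$, \eqref{two} shows that the resulting $F$ satisfies
\[
N_{j}F(2u_{j})\le2e^{2p_{j}\Psi_{j}}\big(e^{-r_{j}\Psi_{j}}+O(e^{-\Psi_{j}})\big)\to0.
\]
For this $\mu$, therefore, $\P(T_{N_{j}}>2u_{j})\to1$. No sequence $t_{N}'$ fits both initial distributions.

(b) Theorem~\ref{types} gives $\rho\to\infty$. Suppose that $\theta(\lambda)\to0$ along a sequence $\lambda\to\infty$. Since $\Psi'$ is completely monotone, it is log-convex, and so $\theta(z\lambda)\le z\theta(\lambda)$ for $z\ge1$. Along the sequence, it follows that for each fixed $z\ge1$,
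\begin{equation}\label{linear}
\Psi(z\lambda)=\Psi(\lambda)+(z-1+o(1))\rho.
\end{equation}
By hypothesis, each $F_{x}$ with $x\in[1,2]$ satisfies \eqref{domain} and \eqref{mises} with some function $\Lambda_{x}$.

We claim that if $1\le x<x'\le2$, then $\Lambda_{x'}(t)\ge2\Lambda_{x}(t)$ for arbitrarily small $t$. Put $\eps:=(x'-x)/2$, $t':=(x+\eps)\Psi'(\lambda)$, and $t'':=(x'+\eps)\Psi'(\lambda)$. By \eqref{two},
\[
\ln\frac{F_{x}(t'')}{F_{x}(t')}\le(3+o(1))\rho.
\]
Next, use \eqref{linear} and the first bound in \eqref{two} at $z\lambda$, with $z=10/\eps$. This gives $\ln F_{x'}(t')\le-x'\Psi+(x'-10+o(1))\rho$. The second bound in \eqref{two} then yields
\[
\ln\frac{F_{x'}(t'')}{F_{x'}(t')}\ge(8-o(1))\rho.
\]
The claim follows from \eqref{mises}.

We now build a mixture in which two components with different slopes repeatedly have equal size. Put $x_{j}:=1+1/j$. For $x<x'$, the law $F_{x'}$ is the convolution of $F_{x}$ and $F_{x'-x}$. Hence $F_{x'}(t)\le F_{x}(t)F_{x'-x}(t)=o(F_{x}(t))$ as $t\to0$.

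Starting from $w_{1}:=1$, we can therefore choose $u_{j}<1/j$ inductively and define $w_{j+1}$ by
\[
m_{j}:=w_{j}F_{x_{j}}(u_{j})=w_{j+1}F_{x_{j+1}}(u_{j}),
\]
so that $\Lambda_{x_{j}}(u_{j})\ge2\Lambda_{x_{j+1}}(u_{j})$ and the following hold:
\begin{itemize}
\item $\sum_{i<j}w_{i}F_{x_{i}}(u_{j})\le m_{j}$;
\item $w_{j+1}\le2^{-j}\min\{1,m_{1},\dots,m_{j-1}\}$;
\item $F_{x}(u_{j}+y/\Lambda_{x}(u_{j}))\ge\frac12e^{y}F_{x}(u_{j})$ for $x\in\{x_{j},x_{j+1}\}$ and $y=\pm10$.
\end{itemize}
Indeed, each of the three conditions holds once $u_{j}$ is small enough.

Let $G:=\sum_{i}w_{i}F_{x_{i}}$. Up to normalization, this is the FPT distribution for an initial distribution on $[L,2L]$. The first two conditions give $G(u_{j})\le4m_{j}$. The third then gives
\[
G(u_{j}+y/\Lambda_{x}(u_{j}))\ge\tfrac18e^{y}G(u_{j}),\qquad x\in\{x_{j},x_{j+1}\},\ y=\pm10.
\]
By hypothesis, $G$ satisfies \eqref{domain}. Since $\ln8<5/2$, the choice $(x,y)=(x_{j},10)$ forces $\Lambda_{G}(u_{j})\ge\frac34\Lambda_{x_{j}}(u_{j})$ for large $j$. The choice $(x_{j+1},-10)$ forces $\Lambda_{G}(u_{j})\le\frac54\Lambda_{x_{j+1}}(u_{j})$. These bounds contradict $\Lambda_{x_{j}}(u_{j})\ge2\Lambda_{x_{j+1}}(u_{j})$.
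\end{proof}

\subsection{Verification of (A2)}

\begin{proof}[Proof of Proposition~\ref{gauss}]
Let $2r:=D(\Omega_{0},\OT)>0$ and $M_{0}:=\{x:D(x,\Omega_{0})<r\}$. Below, $c$ and $c'$ denote positive constants. The upper bound in \eqref{aronson} gives
\[
\sup_{z\in M,\;u\le s}\P_{z}\big(D(X_{1}(u),z)\ge r/2\big)\le c'e^{-c/s}.
\]
Suppose $X_{1}$ leaves the ball of radius $r$ about its starting point by time $s$. Then $X_{1}(s)$ is at distance at least $r/2$ from either the starting point or the exit point. By the strong Markov property, this has probability at most $2c'e^{-c/s}$. This proves \eqref{stay} for small $c_{0}$ and $s_{0}$.

Next, let $x\in M_{0}$, $\delta\le s\le2\delta$, and $D(x,y)\le\sqrt\delta\le r/2$. Then $D(y,\OT)\ge r/2$. By the strong Markov property at $\sigma$, the density of $P_{s}(x,\cdot)$ at almost every such $y$ is at least
\[
p_{1}(y,s\,|\,x)-\sup_{z\in\OT,\;u\le s}p_{1}(y,u\,|\,z)\ge c\delta^{-d/2}-c'.
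\]
The ball of radius $\sqrt\delta$ about $x$ has volume at least a constant times $\delta^{d/2}$. Taking $\chi_{\delta}(x,\cdot)$ uniform on this ball proves \eqref{minor}, after decreasing $c_{0}$ and $s_{0}$ if necessary.
\end{proof}

\end{document}
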